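\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\bS}{\mathbb S}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\ef}{\hfill$\blacksquare$\vskip 3mm}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1.} #2.\par\smallskip}

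\begin{document}

\title{A short proof of well-posedness in critical spaces for the compressible
Navier-Stokes equations with density dependent viscosities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen, Miao and Zhang on local existence and
uniqueness for the compressible Navier-Stokes equations with density dependent viscosities,
for large data in critical Besov spaces without vacuum. The only parabolic estimate taken
as known is the one for the heat equation with constant coefficients. The proof covers all
Lebesgue exponents $1\le p<2N$.
\end{abstract}

\section{Introduction}

We study the Cauchy problem for a viscous barotropic fluid in $\R^N$, $N\ge2$:
\begin{equation}\label{cns}
\left\{
\begin{array}{l}
\p_t\rho+\dv(\rho u)=0,\\
\p_t(\rho u)+\dv(\rho u\otimes u)-\dv(2\mu(\rho)D(u))-\na(\lambda(\rho)\dv u)+\na P(\rho)=0,\\
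(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{array}\right.
\end{equation}
The unknowns are the density $\rho$ and the velocity $u$, and $D(u)$ is the symmetric part
of $\na u$. The functions $P,\mu,\lambda$ are smooth on $(0,\infty)$, with
\[
\mu>0,\qquad \lambda+2\mu>0.
\]

The local theory for smooth data goes back to Nash \cite{Nash}. Apart from the pressure
term, \eqref{cns} is unchanged by the scaling
$(\rho,u)\mapsto(\rho(\ell^2t,\ell x),\ell u(\ell^2t,\ell x))$, and a space of data is
called critical when its norm has the same invariance. Danchin \cite{Dan00,Dan01,Dan05}
solved the system in critical Besov spaces for densities close to a constant. He removed this
restriction for constant viscosities in \cite{Dan07}. Chen, Miao and Zhang \cite{CMZ} then
treated density dependent viscosities for $1<p\le N$, by means of weighted Besov spaces, a
compactness argument and Osgood's lemma.

The simplest proof of their theorem that we know of is Danchin's \cite{Dan14}, which
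reaches $1<p<2N$. Following the work of Danchin and Mucha \cite{DM} on incompressible
flows, he passes to Lagrangian coordinates and applies the contraction principle. Most of
the effort then goes into two places. The first is a linear theory for the Lam\'e system
with rough coefficients, built from $L^p$ energy estimates on dyadic blocks, a nonlinear
Bernstein inequality, commutator estimates and a frequency splitting of the coefficients.
The second is the change of variables in Besov spaces of positive and nonpositive order.
The recent results on continuous dependence \cite{GYZ,DLLY} also rely on \cite{Dan14}.

We keep Danchin's Lagrangian contraction and replace these two parts by short direct
arguments. The statement we prove is the following.

\begin{Theorem}\label{main}
Let $1\le p<2N$ and $\bar\rho_0,c_0>0$. Suppose that
\[
\rho_0-\bar\rho_0\in\dot B^{\frac Np}_{p,1},\qquad
u_0\in\bigl(\dot B^{\frac Np-1}_{p,1}\bigr)^N,\qquad \rho_0\ge c_0 .
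\]
Then the following holds for some $T>0$.

\smallskip
(a) {\bf Existence:} \eqref{cns} has a solution such that $\rho\ge c_0/2$ and
$(\rho-\bar\rho_0,u)$ belongs to
\[
E^p_T:=C([0,T];\dot B^{\frac Np}_{p,1})\times
\Bigl(C([0,T];\dot B^{\frac Np-1}_{p,1})\cap L^1(0,T;\dot B^{\frac Np+1}_{p,1})\Bigr)^N .
\]

(b) {\bf Uniqueness:} there is no other solution in $E^p_T$.
\end{Theorem}

\begin{Remark}\rm
The case $1<p\le N$ is the main theorem of \cite{CMZ}, and the case $1<p<2N$ is in
\cite{Dan14}. The endpoint $p=1$ is covered in \cite{Dan14} for densities close to a
constant. Here it needs no smallness, because no $L^p$ energy estimate is made.
\end{Remark}

The simplification comes from two observations.

First, a large function in $\dot B^{N/p}_{p,1}$ is \emph{locally} close to a constant in
the critical norm itself, near every point including infinity. Hence the linearized
operator coincides locally with an operator that a Neumann series inverts. Finitely many of
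these inverses can be glued together with an error $O(\sqrt T)$. This gives solvability,
uniqueness and the estimate for the linear system at once.

Second, the change of variables is needed in only one space, the algebra
$\dot B^{N/p}_{p,1}$. The continuity of the velocity in $\dot B^{N/p-1}_{p,1}$ can be read
off from the momentum equation afterwards. No composition estimate of nonpositive order is
required, and no Besov estimate of the inverse flow.

Freezing coefficients and gluing local inverses is a classical device; see
\cite[Chapter IV]{LSU}. Localization is also used in the critical theory of compressible
flows in domains by Danchin and Tolksdorf \cite{DT} and by Kuo and Shibata \cite{KS}. For
other approaches to maximal $L^1$ regularity with variable coefficients, see \cite{OS,Xu}.
Lemma \ref{comp} below is a variant of \cite[Proposition A.1]{Dan14}, and the induction by
the chain rule comes from there. We use no result of these papers. The facts about Besov
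spaces that we quote are the textbook ones in Lemma \ref{facts}.

Section 2 fixes the notation and lists these facts. Section 3 deals with the change of
variables, and Section 4 with the linearized momentum equation. Existence is proved in
Section 5 and uniqueness in Section 6.

\section{The functional spaces}

Let $(\Delta_j)_{j\in\Z}$ be a homogeneous Littlewood-Paley decomposition. The space
$\dot B^s_{p,1}$ consists of the tempered distributions $f=\sum_j\Delta_jf$ with
\[
\|f\|_{\dot B^s_{p,1}}:=\sum_{j\in\Z}2^{js}\|\Delta_jf\|_p<\infty .
\]
It is complete for $s\le N/p$. Throughout, $1\le p<2N$ and
\[
\cU:=\dot B^{\frac Np-1}_{p,1},\qquad \cB:=\dot B^{\frac Np}_{p,1},\qquad
\cA:=\R\oplus\cB .
\]
The same letters are used for vectors and matrices, and $L^q_T(\cB)$ stands for
$L^q(0,T;\cB)$. We write $(\na v)_{ij}=\p_jv^i$ and $(\dv S)_i=\sum_j\p_jS_{ij}$.

\begin{Lemma}[{\cite[Chapter 2]{BCD}}]\label{facts}\mbox{}

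(a) $\cB$ embeds in the space $C_0$ of continuous functions vanishing at infinity, and
$C_c^\infty$ is a dense subspace of $\cB$. Translations and dilations are uniformly bounded
on $\cB$. The spaces $\cU$ and $\cB$ increase with $p$.

(b) $\|\na f\|_{\dot B^{s-1}_{p,1}}\sim\|f\|_{\dot B^s_{p,1}}$. A Fourier multiplier that is
homogeneous of degree $k$ and smooth outside the origin maps $\dot B^s_{p,1}$ to
$\dot B^{s-k}_{p,1}$ if $s,s-k\le N/p$.

(c) If $-N\min(\frac1p,1-\frac1p)<s\le\frac Np$, then
$\|af\|_{\dot B^s_{p,1}}\le C\|a\|_{\cA}\|f\|_{\dot B^s_{p,1}}$.

(d) If $h\in C^\infty(0,\infty)$ and $R>0$, then $a\mapsto h(a)$ is bounded and Lipschitz
from the set $\{a\in\cA:\|a\|_\cA\le R,\ a\ge1/R\}$ to $\cA$.

(e) $\|e^{t\Delta}\Delta_jf\|_p\le Ce^{-c4^jt}\|\Delta_jf\|_p$ for $t\ge0$, with $c>0$.
\end{Lemma}

By (c), $\cA$ is a Banach algebra. Its elements multiply $\cB$, and they also multiply $\cU$
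because $N\ge2$ and $p<2N$. They are continuous functions on the compact space
$\R^N\cup\{\infty\}$. The Lipschitz bound in (d) follows from the boundedness and the
formula $h(a)-h(a')=(a-a')\int_0^1h'(a'+\tau(a-a'))\,d\tau$.

For $u\in\cU$, the condition $u\in\dot B^{N/p+1}_{p,1}$ means $\na u\in\cB$, and the
Cauchy-Schwarz inequality gives $\|u\|_\cB^2\le C\|u\|_\cU\|\na u\|_\cB$. Therefore
\begin{equation}\label{interp}
\|u\|_{L^2_T(\cB)}\le C\bigl(\|u\|_{L^\infty_T(\cU)}+\|\na u\|_{L^1_T(\cB)}\bigr).
\end{equation}

A conservation law $\p_tm=\dv F$, $m|_{t=0}=m_0$ is understood in the weak sense:
\begin{equation}\label{weak}
\int_0^T\!\!\int(m\,\p_t\phi-F\cdot\na\phi)\,dx\,dt+\langle m_0,\phi(0)\rangle=0
\quad\text{for all }\phi\in C_c^\infty([0,T)\times\R^N).
\end{equation}
If $m_0\in\cU$ and $F\in L^1_T(\cA)$, this says that
\begin{equation}\label{time}
m(t)=m_0+\int_0^t\dv F\,d\tau,\qquad\text{so that}\quad
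m\in C([0,T];\cU),\quad\p_tm\in L^1_T(\cU).
\end{equation}
In $E^p_T$ both $\rho$ and $\rho u$ are continuous in time. Thus a distribution solution
of \eqref{cns} in $E^p_T$ satisfies both equations in the sense of \eqref{weak}, with data
$\rho_0$ and $\rho_0u_0$.

Finally, for $b=(b_0,b_1,b_2)$ and a matrix $G$, we set
\[
\sigma_b(G):=b_1(G+G^t)+b_2(\tr G)I,\qquad \beta(\rho):=(\rho,\mu(\rho),\lambda(\rho)).
\]
The momentum equation then reads
\[
\p_t(\rho u)=\dv(\Sigma-\rho u\otimes u),\qquad
\Sigma:=\sigma_{\beta(\rho)}(\na u)-P(\rho)I .
\]

\section{The Lagrangian change of variables}

By a \emph{flow} we mean a map
\[
X(t,y)=y+\int_0^tv(\tau,y)\,d\tau,\qquad v\in L^2_T(C_0),\quad\na v\in L^1_T(C_0),
\]
such that each $X(t)$ is a $C^1$ diffeomorphism of $\R^N$ and $A:=(\na X)^{-1}$ is bounded
on $[0,T]\times\R^N$. We put $J:=\det\na X>0$ and $u:=v\circ X^{-1}$. Compositions and
inverses are taken at fixed time. Note that
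\begin{equation}\label{ac}
\|X^{\pm1}(t)-X^{\pm1}(t')\|_\infty\le C\int_{t'}^t\|v\|_\infty\,d\tau\qquad(t'\le t).
\end{equation}

\begin{Lemma}\label{comp}
Let $X$ be a flow. If $p\le N$, assume also that $\na X(t)$ and $A(t)$ are bounded in
$\cA$. Then the operators $f\mapsto f\circ X^{\pm1}(t)$ are uniformly bounded on $\cB$ and
strongly continuous in $t$. In particular, they preserve $C([0,T];\cB)$, $L^1_T(\cB)$ and
$L^2_T(\cB)$.
\end{Lemma}

\pf Let $\cH^0=L^p$ and $\cH^s=\dot B^s_{p,1}$ for $s>0$. If $0\le s<s'<s+1$, splitting the
sum that defines the norm at any $j\in\Z$ gives
\begin{equation}\label{split}
\|g\|_{\cH^{s'}}\le C2^{js'}\bigl(\|g\|_p+2^{-j(s+1)}\|\na g\|_{\cH^s}\bigr).
\end{equation}
We go from $s=0$, where composition is bounded, to $s=N/p$ in finitely many steps $s\to s'$
of length less than one. If $p>N$ we take a single step. In every step the entries of
$\na X$ and $A$ multiply $\cH^s$, trivially for $s=0$ and by Lemma \ref{facts}(c) otherwise.

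Suppose that composition with $X^{\pm1}$ is bounded on $\cH^s$. For smooth $f$, the identities
\[
\na(f\circ X)=(\na f\circ X)\na X,\qquad \na(f\circ X^{-1})=(\na f\,A)\circ X^{-1}
\]
give
\begin{equation}\label{chain}
\|\na(f\circ X^{\pm1})\|_{\cH^s}\le C\|\na f\|_{\cH^s}.
\end{equation}
For $f\in\cH^{s'}$, apply \eqref{split} and \eqref{chain} to $g=(\Delta_jf)\circ X^{\pm1}$.
With Bernstein's inequality we get
\[
\|(\Delta_jf)\circ X^{\pm1}\|_{\cH^{s'}}\le C2^{js'}\|\Delta_jf\|_p .
\]
The sum over $j$ of these functions is $f\circ X^{\pm1}$, since $\sum_j\Delta_jf$ converges
in $L^r$ with $N/r=N/p-s'$. Hence composition is bounded on $\cH^{s'}$, which completes the
induction.

By density, it suffices to prove the continuity for $f\in C_c^\infty$. Put
$g=f\circ X^{\pm1}(t)-f\circ X^{\pm1}(t')$, and use \eqref{split} for the last step, where
$s'=N/p$. As $t'\to t$, we have $\|g\|_p\to0$ by \eqref{ac}, while $\|\na g\|_{\cH^s}$ stays
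bounded by \eqref{chain}. Letting $j\to+\infty$ afterwards shows that $\|g\|_\cB\to0$.\ef

\begin{Lemma}\label{equiv}
Let $(\rho_0,u_0)$ be as in Theorem \ref{main}, let $X$ be a flow, and let $\rho$ be bounded
and continuous. The mass equation with datum $\rho_0$ holds for $(\rho,u)$ if and only if
\begin{equation}\label{mass}
\rho\circ X=\rho_0/J .
\end{equation}
In that case $\rho$ is bounded away from zero, and the momentum equation with datum
$\rho_0u_0$ holds if and only if
\begin{equation}\label{lag}
\p_t(\rho_0v)=\dv\Bigl(J\bigl(\sigma_{\beta(\rho_0/J)}(\na v\,A)-P(\rho_0/J)I\bigr)A^t\Bigr),
\qquad \rho_0v|_{t=0}=\rho_0u_0 .
\end{equation}
\end{Lemma}

\pf Let $m\in L^2_T(L^\infty)$ and $Q\in L^1_T(L^\infty)$, and let $m_0$ be a distribution
of order at most one. We claim that the two conservation laws
\[
\p_tm=\dv(Q-mu)\qquad\text{and}\qquad\p_t(J\,m\circ X)=\dv(JA\,(Q\circ X)),
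\]
both with datum $m_0$, are equivalent.

By mollification, \eqref{weak} extends for both laws to the compactly supported $\phi$ such
that $\phi$ and $\na\phi$ are continuous and $\p_t\phi\in L^2$. Let $\psi=\phi\circ X$. By
\eqref{ac}, if one of $\phi,\psi$ is a smooth test function, then the other belongs to this
larger class. Moreover $X$ is differentiable in $(t,y)$ whenever $t$ is a Lebesgue point of
$v$, so
\[
(\p_t\phi+u\cdot\na\phi)\circ X=\p_t\psi,\qquad
(Q\cdot\na\phi)\circ X=(A\,(Q\circ X))\cdot\na\psi,\qquad\phi(0)=\psi(0).
\]
The substitution $x=X(t,y)$ now turns one weak formulation into the other, which proves the
claim.

Taking $m=\rho$ and $Q=0$ gives \eqref{mass}. Next take $m=\rho u^i$, and let $Q$ be the
$i$-th row of $\Sigma$. The datum $m_0=\rho_0u_0^i\in\cU$ has order at most one, being the
divergence of $\na\Delta^{-1}m_0\in\cB$. Since $J\,m\circ X=\rho_0v^i$ and
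$\na u\circ X=\na v\,A$, we obtain \eqref{lag}.\ef

\section{The linearized momentum equation}

For $0<T\le1$, we introduce the Banach spaces
\[
\E_T:=\{v\in C([0,T];\cU):\ \p_tv\in L^1_T(\cU),\ \na v\in L^1_T(\cB)\},\qquad
\F_T:=L^1_T(\cU)\times\cU,
\]
where $\|v\|_{\E_T}:=\|v\|_{L^\infty_T(\cU)}+\|\p_tv\|_{L^1_T(\cU)}+\|\na v\|_{L^1_T(\cB)}$.
For time independent coefficients $b\in\cA^3$, we define
\[
\cL_b:\E_T\to\F_T,\qquad \cL_bv:=\bigl(b_0\p_tv-\dv\sigma_b(\na v),\ v(0)\bigr).
\]
No constant in this section depends on $T$. Lemma \ref{facts} and \eqref{interp} give
\begin{equation}\label{basic}
\|\cL_b-\cL_{b'}\|\le C\|b-b'\|_\cA,\qquad \|v\|_{L^1_T(\cB)}\le C\sqrt T\,\|v\|_{\E_T}.
\end{equation}

\begin{Proposition}\label{lin}
Let $b\in\cA^3$ be such that $b_0$, $b_1$ and $b_2+2b_1$ have positive infima. There exist
$T_0\in(0,1]$ and $K>0$ such that, for all $T\le T_0$, the operator $\cL_b$ is invertible and
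$\|\cL_b^{-1}\|\le K$.
\end{Proposition}

\pf We first invert $\cL_b$ locally in space, and then glue the local inverses.

\step1{Constant coefficients}
If $b$ is constant, the projectors $\na\Delta^{-1}\dv$ and $I-\na\Delta^{-1}\dv$ split the
system into two heat equations $\p_tw-\nu\Delta w=g$, with $\nu=(b_2+2b_1)/b_0$ and
$\nu=b_1/b_0$. Each has a unique solution, given by Duhamel's formula, and Lemma
\ref{facts}(e) yields
\[
\|\Delta_jw\|_{L^\infty_T(L^p)}+4^j\|\Delta_jw\|_{L^1_T(L^p)}
\le C\bigl(\|\Delta_jw(0)\|_p+\|\Delta_jg\|_{L^1_T(L^p)}\bigr).
\]
Multiply by $2^{j(N/p-1)}$, sum over $j$, and bound $\p_tw$ by the equation. This proves the
proposition for constant $b$, with $T_0=1$.

\step2{Freezing the coefficients}
Fix $\theta\in C_c^\infty$ equal to $1$ near the origin, and set
\[
\theta_{z,r}(x):=\theta\Bigl(\frac{x-z}r\Bigr)\quad(z\in\R^N),\qquad
\theta_{\infty,r}(x):=1-\theta(rx).
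\]
We claim that for all $a\in\cA$ and $z\in\R^N\cup\{\infty\}$,
\begin{equation}\label{local}
\|\theta_{z,r}(a-a(z))\|_\cA\longrightarrow0\quad\text{as }r\to0 .
\end{equation}
By scale invariance, $\|\theta_{z,r}\|_\cA\le C$. So the linear maps
$a\mapsto\theta_{z,r}(a-a(z))$ are uniformly bounded on $\cA$. They vanish on constants, so by
density we may assume $a\in C_c^\infty$. If $z=\infty$, the function in \eqref{local} is
zero for small $r$. If $z\in\R^N$, it is a translate and dilate of
$\theta(x)(a(z+rx)-a(z))$, which tends to $0$ in $C_c^\infty$ and hence in $\cB$. This proves
\eqref{local}.

For each $z\in\R^N\cup\{\infty\}$, put
\[
b^z:=b(z)+\theta_{z,r}(b-b(z)).
\]
By Step 1, \eqref{basic} and \eqref{local}, we can fix $r=r(z)$ such that
$\|\cL_{b(z)}^{-1}\|\,\|\cL_{b^z}-\cL_{b(z)}\|\le\frac12$ for all $T\le1$. Then $\cL_{b^z}$
is invertible, and its inverse is bounded uniformly in $T$. Moreover $b^z=b$ on an open
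neighborhood $V_z$ of $z$.

\step3{Gluing}
Cover the compact space $\R^N\cup\{\infty\}$ by finitely many $V_{z_k}$. Let $(\zeta_k)$ be
a subordinate partition of unity with $\zeta_k\in\R+C_c^\infty$, and set
\[
\chi_k:=\zeta_k\Bigl(\sum_l\zeta_l^2\Bigr)^{-1/2}\in\R+C_c^\infty,\qquad
\cL_k:=\cL_{b^{z_k}} .
\]
Multiplication by $\chi_k$ is bounded on $\F_T$, and on $\E_T$ by \eqref{basic}. Since
$b^{z_k}=b$ near the support of $\chi_k$, we have
\[
\sum_k\chi_k^2=1,\qquad\cL_b\chi_k=\cL_k\chi_k,\qquad\chi_k\cL_b=\chi_k\cL_k .
\]
Therefore the operator $\cR:=\sum_k\chi_k\cL_k^{-1}\chi_k$, which is bounded uniformly in
$T$, satisfies
\begin{equation}\label{param}
\cL_b\cR={\rm Id}+\sum_k[\cL_k,\chi_k]\cL_k^{-1}\chi_k,\qquad
\cR\cL_b={\rm Id}-\sum_k\chi_k\cL_k^{-1}[\cL_k,\chi_k].
\end{equation}
By the Leibniz rule, with $\sigma=\sigma_{b^{z_k}}$,
\[
[\cL_k,\chi_k]v=\bigl(-\sigma(\na v)\na\chi_k-\dv\sigma(v\otimes\na\chi_k),\ 0\bigr).
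\]
By Lemma \ref{facts}(b) and (c), both terms are bounded in $\cU$ by $C\|v\|_\cB$. So
\eqref{basic} gives $\|[\cL_k,\chi_k]\|\le C\sqrt T$. The cutoffs were chosen independently of
$T$, so both sums in \eqref{param} have norm at most $\frac12$ for small $T$. Then $\cL_b$ has
a right inverse and a left inverse, and $\|\cL_b^{-1}\|\le2\|\cR\|$.\ef

\section{The proof of existence}

Let $b:=\beta(\rho_0)$. It satisfies the hypotheses of Proposition \ref{lin}, by Lemma
\ref{facts}(d) and because $\rho_0$ takes its values in a compact subset of $(0,\infty)$. Let
$T_0$ and $K$ be the corresponding constants. For $v\in\E_T$, we set
\[
|v|_T:=\|\na v\|_{L^1_T(\cB)},\qquad M_v(t):=\int_0^t\na v\,d\tau\in C([0,T];\cB).
\]

\step1{The nonlinear term}
Fix $\delta_0>0$ such that every matrix field with $\|M\|_\cB\le\delta_0$ satisfies,
pointwise,
\begin{equation}\label{small}
|M|\le\tfrac12\ \text{ in operator norm},\qquad\tfrac12\le\det(I+M)\le2 .
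\end{equation}
For such $M$, write $J=\det(I+M)$ and $A=(I+M)^{-1}$, and define
\[
\bS(M)G:=J\sigma_{\beta(\rho_0/J)}(GA)A^t,\qquad\Pi(M):=-JP(\rho_0/J)A^t .
\]
The coefficients of $\bS(M)$ and $\Pi(M)$ are polynomials in the entries of $M$, in $1/J$,
and in the values of $\mu,\lambda,P$ at $\rho_0/J$. By Lemma \ref{facts}(c) and (d), they are
bounded Lipschitz maps from the ball $\|M\|_\cB\le\delta_0$ to $\cA$. Also $\bS(0)=\sigma_b$.
Thus, for $v\in\E_T$ with $|v|_T\le\delta_0$, problem \eqref{lag} is the same as
\begin{equation}\label{fix}
\cL_bv=(\cN(v),u_0),\qquad
\cN(v):=\dv\bigl((\bS(M_v)-\bS(0))\na v+\Pi(M_v)\bigr)\in L^1_T(\cU).
\end{equation}
The difference $\cN(v)-\cN(w)$ is the divergence of
\[
(\bS(M_v)-\bS(0))\na(v-w)+(\bS(M_v)-\bS(M_w))\na w+\Pi(M_v)-\Pi(M_w),
\]
and $\|M_v-M_w\|_{L^\infty_T(\cB)}\le|v-w|_T$. Hence, if $|v|_T,|w|_T\le\delta\le\delta_0$,
\begin{equation}\label{lip}
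\|\cN(v)-\cN(w)\|_{L^1_T(\cU)}\le C_1(\delta+T)\,|v-w|_T ,
\end{equation}
where $C_1$ is independent of $\delta$ and $T$.

\step2{The fixed point}
Fix $\delta\le\delta_0$ with $4KC_1\delta\le1$, and let $T\le\min(T_0,\delta)$. On the closed
set $B_T:=\{v\in\E_T:|v|_T\le\delta\}$, define $\Phi(v):=\cL_b^{-1}(\cN(v),u_0)$. By
\eqref{lip},
\[
\|\Phi(v)-\Phi(w)\|_{\E_T}\le\tfrac12|v-w|_T\le\tfrac12\|v-w\|_{\E_T}.
\]
The function $\Phi(0)=\cL_b^{-1}(-\na P(\rho_0),u_0)$ is the restriction to $[0,T]$ of a
fixed element of $\E_{T_0}$. Therefore $|\Phi(0)|_T\le\delta/2$ for small $T$, and then $\Phi$
maps $B_T$ into itself. By the contraction principle,
\begin{equation}\label{unique}
\text{\it for every sufficiently small $T$, \eqref{fix} has exactly one solution $v\in B_T$.}
\end{equation}

\step3{Return to Eulerian coordinates}
Let $v$ be this solution and $X(t,y):=y+\int_0^tv(\tau,y)\,d\tau$. By \eqref{interp} we have
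$v\in L^2_T(\cB)$, and $\na X=I+M_v$. By \eqref{small}, $X$ is a flow. By Lemma \ref{facts},
$\na X$, $A$ and $1/J$ belong to $C([0,T];\cA)$. Set
\[
\rho:=(\rho_0/J)\circ X^{-1},\qquad u:=v\circ X^{-1},\qquad\text{so that}\quad
\na u=(\na v\,A)\circ X^{-1}.
\]
Then $\rho\ge c_0/2$. Since $J=1$ at infinity, Lemma \ref{comp} gives
\[
\rho-\bar\rho_0\in C([0,T];\cB),\qquad u\in L^2_T(\cB),\qquad\na u\in L^1_T(\cB).
\]
By Lemma \ref{equiv}, $(\rho,u)$ solves both equations of \eqref{cns}, with data $\rho_0$ and
$\rho_0u_0$. The flux $\Sigma-\rho u\otimes u$ belongs to $L^1_T(\cA)$, so \eqref{time} shows
that $\rho u\in C([0,T];\cU)$. Multiplying by $1/\rho\in C([0,T];\cA)$, we get
$u\in C([0,T];\cU)$ and $u(0)=u_0$. This proves Theorem \ref{main}(a).\ef

\section{The proof of uniqueness}

The space $E^p_T$ increases with $p$, so we may assume $N<p<2N$. In this range Lemma
\ref{comp} applies to every flow.

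Let $(\rho,u)$ be any solution in $E^p_T$. By \eqref{interp}, we have $u\in L^2_T(\cB)$ and
$\na u\in L^1_T(\cB)$. By the Cauchy-Lipschitz theorem, the equation $\p_tX=u\circ X$,
$X(0,y)=y$ defines a flow, with $v=u\circ X$. Lemma \ref{comp} gives
\[
v\in L^2_T(\cB),\qquad G:=\na u\circ X\in L^1_T(\cB).
\]
The linear equation $\p_tZ=GZ$, $Z(0)=I$ has a solution in $C([0,T];\cA)$, because $\cA$ is a
Banach algebra. For each $y$, the matrix $\na X(\cdot,y)$ solves the same equation as
$Z(\cdot,y)$. Hence $\na X=Z$ and
\[
\na v=GZ\in L^1_T(\cB).
\]
In particular $|v|_{T'}\le\delta$ for small $T'$, where $\delta$ is the constant of Section 5.

By Lemma \ref{equiv}, the relations \eqref{mass} and \eqref{lag} hold. The flux
$\bS(M_v)\na v+\Pi(M_v)$ in \eqref{lag} belongs to $L^1_{T'}(\cA)$. Applying \eqref{time} and
multiplying by $1/\rho_0\in\cA$, we find that $v\in B_{T'}$ and that $v$ solves \eqref{fix}.

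It follows from \eqref{unique} that two solutions with the same data have the same $v$ on some
interval $[0,T']$. They then have the same flow $X$, the same velocity $u=v\circ X^{-1}$ and,
by \eqref{mass}, the same density.

Finally, let $t_0$ be the supremum of the times up to which the two solutions agree. By
continuity they agree at $t_0$, and $\rho(t_0)$ is bounded away from zero by \eqref{mass}. If
$t_0<T$, the argument above, restarted at $t_0$, shows that they agree beyond $t_0$. This is
a contradiction, so $t_0=T$, and Theorem \ref{main}(b) is proved.\ef

\end{document}
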